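\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{xcolor,cite}
\usepackage[colorlinks=true,linkcolor=blue!45!black,citecolor=blue!45!black,urlcolor=blue!45!black]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}\newcommand{\Hb}{\overline H}
\newcommand{\dd}{\,\mathrm d}\newcommand{\cP}{\mathcal P}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\HYP}{\textup{(H)}}\newcommand{\GYP}{\textup{(G)}}
\numberwithin{equation}{section}

\title[The logarithmic rate in viscous periodic homogenization]{A short proof of the logarithmic rate in the periodic homogenization of viscous Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

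\begin{document}
\begin{abstract}
We give a short proof of Qin's estimate
$C\varepsilon[1+\log(1+t/\varepsilon)]$ for the periodic homogenization
of viscous Hamilton--Jacobi equations with positive definite momentum
Hessian and bounded Lipschitz data. The barriers are exponential averages
of the plane-wave solutions given by the cell problem. Their soft minimum
is an exact subsolution, and their soft maximum is a supersolution up to
a variance of order $1/t$. Neither the corrector nor the effective
Hamiltonian is differentiated in the momentum, and the original
Hamiltonian is not modified. As a by-product, the estimate holds for
Hamiltonians of class $C^2$ instead of $C^3$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
\subsection{Setting and outline of the argument}
Let $n\ge1$ and $\T^n=\R^n/\Z^n$. We consider Hamiltonians $H(y,p)$ with
\begin{equation}\tag{H}
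\begin{gathered}
 H\in C^2(\T^n\times\R^n),\qquad H_{pp}(y,p)>0,\\
 \inf_{y\in\T^n}\bigl\{H(y,p)^2+nH_y(y,p)\cdot p\bigr\}\longrightarrow+\infty
 \quad\text{as }|p|\to\infty,
\end{gathered}
\end{equation}
and initial data with
\begin{equation}\tag{G}
 g\in L^\infty(\R^n),\qquad \operatorname{Lip}g\le K.
\end{equation}
For $p\in\R^n$, the effective Hamiltonian $\Hb(p)$ and the periodic
corrector $\chi_p$ are defined by
\begin{equation}\label{eq:cell}
 -\tfrac12\Delta\chi_p+H(y,P_p)=\Hb(p),\qquad
 P_p=p+D\chi_p,\qquad \int_{\T^n}\chi_p\dd y=0.
\end{equation}
Let $u^\varepsilon$ and $u$ be viscosity solutions in
$\R^n\times(0,\infty)$ of
\begin{subequations}
\begin{align}
 u^\varepsilon_t+H(x/\varepsilon,Du^\varepsilon)
 &=\tfrac\varepsilon2\Delta u^\varepsilon,
 &u^\varepsilon(\cdot,0)&=g,\label{eq:micro}\\
 u_t+\Hb(Du)&=0,&u(\cdot,0)&=g.\label{eq:macro}
\end{align}
\end{subequations}
Solutions are understood to be continuous on $\R^n\times[0,\infty)$ and
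bounded on each strip $\R^n\times[0,T]$.

Apart from standard bounds, we need one fact about the cell problem.
It says that the convexity gap of $\Hb$ controls the distance between
cell gradients.

\begin{theorem}\label{thm:gap}
Assume \HYP. There is $C=C(H,n,K)$ such that, for $|p|,|q|\le K+1$,
\begin{equation}\label{eq:gap}
 \|P_p-P_q\|_{L^\infty(\T^n)}^2
 \le C\Bigl[\Hb(p)+\Hb(q)-2\Hb\Bigl(\frac{p+q}2\Bigr)\Bigr].
\end{equation}
\end{theorem}

The main result is the following. For $H\in C^3$ it is
\cite[Theorem~1.3]{Qin}, where $H$, $u^\varepsilon$, $u$ are written
$H^*$, $U^\varepsilon$, $U$.

\begin{theorem}\label{thm:global}
Assume \HYP\ and \GYP. There is $C=C(H,n,K)$ such that
\begin{equation}\label{eq:global}
 |u^\varepsilon(x,t)-u(x,t)|\le C\varepsilon\bigl[1+\log(1+t/\varepsilon)\bigr]
 \qquad(x\in\R^n,\ t\ge0,\ 0<\varepsilon\le1).
\end{equation}
\end{theorem}

To explain the proof, scale to $\varepsilon=1$. For a base point
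$(a,\tau)$, each plane wave
\begin{equation}\label{eq:wave}
 \phi_p(y,s)=p\cdot(y-a)-(s-\tau)\Hb(p)+\chi_p(y)
\end{equation}
solves the viscous equation exactly. The Hopf--Lax formula suggests
bounding $u^1$ from below by a minimum of plane waves based at the target
$(x,t)$, and from above by a maximum of plane waves based at a point
$(z,0)$. But a minimum of solutions is a supersolution and a maximum is
a subsolution, which is the opposite of what is needed. We use instead
\begin{equation}\label{eq:soft}
 w_\pm(y,s)=\pm\frac1\lambda\log\int_{|p|\le K+1}e^{\pm\lambda\phi_p(y,s)}\dd p,
\end{equation}
where $\lambda>0$ is a local lower bound for $H_{pp}$.

The equation error of $w_\pm$ consists of a Jensen gap for $H$ and a
variance of $P_p$. For $w_-$ these have opposite signs and the Jensen gap
is the larger one, so $w_-$ is a subsolution. It lies at most
$O(1+\log(1+t))$ above the minimum over $|p|\le K$, and this gives the
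lower bound. For $w_+$, Theorem~\ref{thm:gap} shows that the error is
$O(1/(1+s))$. Its time integral gives the upper bound.

Section~\ref{sec:prelim} proves Theorem~\ref{thm:gap} and recalls the
Hopf--Lax formula. Section~\ref{sec:proof} proves Theorem~\ref{thm:global}.

\subsection{Earlier work}
Periodic homogenization of Hamilton--Jacobi equations began with Lions,
Papanicolaou, and Varadhan \cite{LPV}, and Evans \cite{Evans92} treated
the viscous case. For first-order equations, Capuzzo-Dolcetta and Ishii
\cite{CDI} proved the rate $O(\varepsilon^{1/3})$, and Tran and Yu
\cite{TY} the optimal rate $O(\varepsilon)$ for convex Hamiltonians.
For vanishing viscosity without oscillations, rates of order
$\varepsilon|\log\varepsilon|$ under uniform convexity were obtained by
Chaintron and Daudin \cite{CD} and by Cirant and Goffi \cite{CG}.

For \eqref{eq:micro}, Qian, Sprekeler, Tran, and Yu \cite{QSTY} showed
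that $O(\sqrt\varepsilon)$ is the optimal rate when no convexity is
assumed. Liu, Tran, and Yu \cite{LTY} proved \eqref{eq:global} for
$H=|p|^2/2+V(y)$, by the Hopf--Cole transform and long-time heat kernel
bounds, and asked about other strictly convex Hamiltonians. Qin
\cite{Qin} then proved \eqref{eq:global} under \HYP\ with $H\in C^3$.
Viscosity of size $\varepsilon^\sigma$ with $\sigma>1$ is studied by Liu,
Wang, and Zhang \cite{LWZ}, whose method does not cover $\sigma=1$.

The closest work is \cite{Qin}. From it we take the plan of comparing
with one backward and one forward Hopf--Lax profile, and of integrating
an equation error of order $1/s$. The difference lies in the barriers
\eqref{eq:soft}. They are suggested by the Hopf--Cole transform: for
$H=\lambda|p|^2/2+V(y)$, the functions $e^{-\lambda\phi_p}$ solve a linear
equation, as in \cite{LTY}, and $w_-$ is an exact solution.

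Two further ingredients have precedents. Theorem~\ref{thm:gap} is a
finite-difference form of two known facts, the positivity of $D^2\Hb$
\cite{LTY,Qin} and the Lipschitz dependence of the corrector on $p$
\cite{QSTY}. Testing the cell problem against an invariant density, as we
do to prove it, is standard; see \cite{Gomes} and \cite[Section~2]{LTY}.
Inequality \eqref{eq:energy} below is a crude version of a familiar bound
for log-concave densities (compare \cite{KV}). We prove it by shrinking
toward the minimizer, a device used for example in \cite{BK}.

\subsection{What is used and what is left open}
The proof in \cite{Qin} first replaces $H$ by a uniformly convex
Hamiltonian, using a parabolic Bernstein estimate. It then proves $C^3$
regularity of $\Hb$ and its Legendre dual by the implicit function
theorem, and expands corrected profiles. The lower profile needs a
modified Lagrangian, the upper one is glued to an exterior barrier, and
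both are regularized in time. None of these steps occurs here, because
the functions $w_\pm$ are globally defined and $C^2$, with bounded
gradient. In particular, we cover the case $H\in C^2$, which is left
unsettled in \cite[Section~1.3]{Qin}.

We quote four standard results: solvability of the cell problem,
Schauder estimates, existence and the Harnack inequality for the
invariant density of a periodic diffusion, and the Hopf--Lax formula
together with uniqueness for first-order equations. No result of
\cite{Qin} or \cite{LTY} enters the proof. We prove \eqref{eq:global} for
any solution of \eqref{eq:micro}, so uniqueness and regularity for that
equation are not needed.

The logarithm cannot be removed, even for $H=|p|^2/2$ \cite{QSTY,LTY}.
We do not recover the sharp coefficient $n/2$ found in \cite{LTY} for the
quadratic case. We also do not treat degenerate diffusions, or
Hamiltonians such as $|p|^4$ whose Hessian vanishes somewhere.

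\section{Preliminary results}\label{sec:prelim}
Increasing $K$ if necessary, assume $K\ge1$, and put
$B=\{p\in\R^n:|p|\le K+1\}$. Unless indicated otherwise, constants depend
only on $H,n,K$.

For each $p$, problem \eqref{eq:cell} has a unique solution
$(\chi_p,\Hb(p))$ with $\chi_p\in C^2(\T^n)$. This is
\cite[Definition~1 and the remarks after it]{QSTY} applied to $2H$. The
growth condition required there,
$H^2+\frac{n+1}2H_y\cdot p\to\infty$, follows from \HYP\ because
$\frac{n+1}2\le n$. By Schauder theory, $\chi_p\in C^3(\T^n)$.

\subsection{Bounds for the correctors}
We include the usual Bernstein argument for completeness.

\begin{lemma}\label{lem:bounds}
There are constants $R,C$ such that, for $p\in B$,
\[
 |P_p|\le R,\qquad |\Hb(p)|+\|\chi_p\|_{C^{2,1/2}(\T^n)}\le C.
\]
\end{lemma}
\begin{proof}
Evaluating \eqref{eq:cell} at the extrema of $\chi_p$ gives
$|\Hb(p)|\le\max_y|H(y,p)|$. Write $P=P_p$ and $Z=|P|^2/2$, and evaluate
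$H$ and its derivatives at $(y,P)$. Differentiating \eqref{eq:cell} in
$y$ gives
\[
 \tfrac12\Delta Z-H_p\cdot DZ=\tfrac12|DP|^2+H_y\cdot P.
\]
Since $\operatorname{div}P=2(H-\Hb(p))$, we have
\[
 \tfrac n2|DP|^2\ge2(H-\Hb(p))^2\ge H^2-2\Hb(p)^2.
\]
Hence $H^2+nH_y\cdot P\le2\Hb(p)^2\le C$ at a maximum point of $Z$, and
\HYP\ gives $|P|\le R$. Now $\Delta\chi_p$ is bounded, so $\chi_p$ is
bounded in $C^{1,1/2}$. The Schauder estimate for \eqref{eq:cell}
completes the proof.
\end{proof}

By compactness, we may fix $0<\lambda\le\Lambda$ such that
\begin{equation}\label{eq:ellipticity}
 \lambda I\le H_{pp}(y,p)\le\Lambda I\qquad(y\in\T^n,\ |p|\le R).
\end{equation}

\subsection{Proof of the convexity gap theorem}
For $b\in C^1(\T^n;\R^n)$, there is a positive periodic weak solution $m$
of $\frac12\Delta m+\operatorname{div}(bm)=0$ with $\int_{\T^n}m=1$
\cite[Chapter~3, Section~3]{BLP}. The Harnack inequality
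\cite[Theorem~8.20]{GT} bounds $\max m/\min m$ in terms of $n$ and
$\|b\|_\infty$. Thus
\begin{equation}\label{eq:invariant}
 m\ge c(n,\|b\|_\infty)>0,\qquad
 \int_{\T^n}\bigl(-\tfrac12\Delta f+b\cdot Df\bigr)m\dd y=0
 \quad(f\in C^2(\T^n)).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Put $\bar p=(p+q)/2$, $Q=P_p-P_q$, and
$\delta=\Hb(p)+\Hb(q)-2\Hb(\bar p)$.

\textit{Step 1. The estimate in $L^2$.}
Let $\psi=\chi_p+\chi_q-2\chi_{\bar p}$ and $b=H_p(y,P_{\bar p})$. Then
$|b|\le C$ and $D\psi=P_p+P_q-2P_{\bar p}$. Taylor's formula at
$P_{\bar p}$ and \eqref{eq:ellipticity} give
\begin{align*}
 H(y,P_p)+H(y,P_q)-2H(y,P_{\bar p})
 &\ge b\cdot D\psi+\tfrac\lambda2\bigl(|P_p-P_{\bar p}|^2+|P_q-P_{\bar p}|^2\bigr)\\
 &\ge b\cdot D\psi+\tfrac\lambda4|Q|^2.
\end{align*}
Combining the three cell equations, we obtain
\[
 -\tfrac12\Delta\psi+b\cdot D\psi+\tfrac\lambda4|Q|^2\le\delta.
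\]
Integration against $m$ and \eqref{eq:invariant} yield
$\|Q\|_{L^2}^2\le C\delta$.

\textit{Step 2. From $L^2$ to $L^\infty$.}
Let $h=\chi_p-\chi_q$ and $F=H(y,P_p)-H(y,P_q)$, so that $|F|\le C|Q|$.
By \eqref{eq:cell}, $\frac12\Delta h-F$ is constant, and therefore equals
$-\int_{\T^n}F$. Hence $\|\Delta h\|_\infty\le C\|Q\|_\infty$.
Since $Q=p-q+Dh$, the heat semigroup on $\T^n$ gives, for $\theta>0$,
\[
 Q=e^{\theta\Delta}Q-\int_0^\theta De^{\sigma\Delta}\Delta h\dd\sigma.
\]
Using $\|e^{\theta\Delta}f\|_\infty\le C_\theta\|f\|_{L^2}$ and
$\|De^{\sigma\Delta}f\|_\infty\le C\sigma^{-1/2}\|f\|_\infty$, we find
\[
 \|Q\|_\infty\le C_\theta\|Q\|_{L^2}+C\sqrt\theta\,\|Q\|_\infty.
\]
Choose $\theta$ with $C\sqrt\theta=1/2$ and apply Step~1.
\end{proof}

Since $K$ is arbitrary, $\Hb$ is midpoint convex and locally bounded on
$\R^n$. It is therefore convex, and Lipschitz on $B$. By \eqref{eq:gap},
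the map $p\mapsto\chi_p$ is continuous from $B$ into $C^1(\T^n)$. The
$C^{2,1/2}$ bound of Lemma~\ref{lem:bounds} then makes it continuous into
$C^2(\T^n)$.

\subsection{The Hopf--Lax formula with bounded momenta}
For $\rho>0$, $\xi\in\R^n$, and $r\ge0$, set
\[
 \ell_\rho(\xi,r)=\max_{|p|\le\rho}\{p\cdot\xi-r\Hb(p)\}.
\]
Note that
\begin{equation}\label{eq:cone}
 \ell_K(\xi,0)=K|\xi|,\qquad \ell_K(\xi,r)\ge K|\xi|-Cr.
\end{equation}

\begin{lemma}\label{lem:HL}
For every $\rho\ge K$, $x\in\R^n$, and $t>0$,
\[
 u(x,t)=\inf_{z\in\R^n}\{g(z)+\ell_\rho(x-z,t)\}.
\]
\end{lemma}
\begin{proof}
Comparison with translates shows that $u(\cdot,t)$ is $K$-Lipschitz.
So $u$ also solves \eqref{eq:macro} with $\Hb$ replaced by
$F_j(p)=\Hb(p)+j(|p|-\rho)_+^2$, for any $j\ge1$. As $F_j$ is convex and
superlinear, the Hopf--Lax formula \cite[Chapter~2]{TranBook} gives
\[
 u(x,t)=\inf_z\Bigl\{g(z)+\max_{p\in\R^n}\bigl[p\cdot(x-z)-tF_j(p)\bigr]\Bigr\}.
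\]
The inner maximum decreases to $\ell_\rho(x-z,t)$ as $j\to\infty$.
Take the infimum over $j$.
\end{proof}

\section{Proof of the global estimate}\label{sec:proof}
Until Section~\ref{subsec:conclusion} we take $\varepsilon=1$. We write
\[
 \cP f=f_s+H(y,Df)-\tfrac12\Delta f
\]
for a function $f(y,s)$, with $D$ and $\Delta$ acting in $y$.

\subsection{Preparations}
We only compare $u^1$ with classical barriers. For these, comparison
follows from the definition of viscosity solution.

\begin{lemma}\label{lem:comparison}
Let $t>0$, and let $W$ be continuous on $\R^n\times[0,t]$ and $C^2$ in
$\R^n\times(0,t)$. Suppose that $\cP W\ge0$, that $W(\cdot,0)\ge g$, and
that $W\to+\infty$ as $|y|\to\infty$, uniformly in $s$. Then $W\ge u^1$ on
$\R^n\times[0,t]$. The same holds with these three inequalities reversed
and $+\infty$ replaced by $-\infty$.
\end{lemma}
\begin{proof}
For $\eta>0$, the function $u^1-W-\eta/(t-s)$ attains its maximum over
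$\R^n\times[0,t)$. At a maximum point with $s>0$ we would have
$\cP W+\eta/(t-s)^2\le0$, which is impossible. So the maximum is attained
at $s=0$ and is negative. Let $\eta\to0$, and use continuity at $s=t$.
The other case is symmetric.
\end{proof}

Fix a base point $(a,\tau)$, and define $\phi_p$ and $w_\pm$ by
\eqref{eq:wave} and \eqref{eq:soft}, with $\lambda$ from
\eqref{eq:ellipticity}. The cell equation says that $\cP\phi_p=0$.
Since $p\mapsto\chi_p$ is continuous into $C^2(\T^n)$, the functions
$w_\pm$ are $C^2$ on $\R^n\times\R$ and may be differentiated under the
integral. The next two lemmas give their size and their equation error,
with constants independent of $(a,\tau)$.

\begin{lemma}\label{lem:size}
For either sign, put $\xi=\pm(y-a)$ and $r=\pm(s-\tau)$. If $r\ge0$, then
\begin{equation}\label{eq:size}
 \ell_K(\xi,r)-\frac n\lambda\log(1+r)-C
 \le\pm w_\pm(y,s)\le\ell_{K+1}(\xi,r)+C.
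\end{equation}
\end{lemma}
\begin{proof}
We have $\pm\phi_p=p\cdot\xi-r\Hb(p)\pm\chi_p(y)$ and $|\chi_p|\le C$,
which gives the second inequality. For the first, let $p_0$ attain the
maximum defining $\ell_K(\xi,r)$. The set
\[
 \bigl\{p:\ |p-p_0|\le(1+r)^{-1},\ (p-p_0)\cdot\xi\ge0\bigr\}
\]
lies in $B$ and has volume at least $c(1+r)^{-n}$. On it,
$\pm\phi_p\ge\ell_K(\xi,r)-C$, because $\Hb$ is Lipschitz on $B$.
Restrict the integral in \eqref{eq:soft} to this set.
\end{proof}

\begin{lemma}\label{lem:error}
We have $\cP w_-\le0$ everywhere, and
\[
 \cP w_+(y,s)\ge-\frac C{1+s-\tau}\qquad(y\in\R^n,\ s>\tau).
\]
\end{lemma}
\begin{proof}
\textit{Step 1. The calculation.}
Fix $(y,s)$ and a sign. Let $\langle\cdot\rangle$ denote the average over
$p\in B$ with probability density proportional to
$e^{\pm\lambda\phi_p(y,s)}$, and put
$\Var=\bigl\langle|P_p(y)-\langle P_p(y)\rangle|^2\bigr\rangle$.
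Since $D\phi_p=P_p$,
\[
 \partial_sw_\pm=\langle\partial_s\phi_p\rangle,\qquad
 Dw_\pm=\langle P_p\rangle,\qquad
 \Delta w_\pm=\langle\Delta\phi_p\rangle\pm\lambda\Var.
\]
Subtracting $\langle\cP\phi_p\rangle=0$ from $\cP w_\pm$ gives
\begin{equation}\label{eq:identity}
 \cP w_\pm=-J\mp\tfrac\lambda2\Var,\qquad
 J=\langle H(y,P_p)\rangle-H(y,\langle P_p\rangle).
\end{equation}
Taylor's formula at $\langle P_p\rangle$ and \eqref{eq:ellipticity} show
that $\frac\lambda2\Var\le J\le\frac\Lambda2\Var$. Therefore
\[
 \cP w_-\le0,\qquad \cP w_+\ge-\Lambda\Var.
\]

\textit{Step 2. The variance.}
Take the plus sign and put $r=s-\tau>0$. Since $\Var\le R^2$, it remains
to show that $\Var\le C/r$. Let
\[
 V(p)=\lambda\bigl[r\Hb(p)-p\cdot(y-a)\bigr]+\text{const},
\]
with the constant chosen so that $\min_BV=0$, and let $q\in B$ be a
minimizer. By Theorem~\ref{thm:gap},
\begin{equation}\label{eq:concentration}
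 r|P_p(y)-P_q(y)|^2
 \le C\Bigl[V(p)+V(q)-2V\Bigl(\frac{p+q}2\Bigr)\Bigr]\le CV(p)
 \qquad(p\in B).
\end{equation}
By convexity, $V((p+q)/2)\le V(p)/2$. The map $p\mapsto(p+q)/2$ sends $B$
into itself and has Jacobian $2^{-n}$. As $Ve^{-V/2}\le1$, we obtain
\begin{equation}\label{eq:energy}
 \int_BVe^{-V}\dd p\le\int_Be^{-V/2}\dd p
 \le\int_Be^{-V((p+q)/2)}\dd p\le2^n\int_Be^{-V}\dd p.
\end{equation}
The density defining $\langle\cdot\rangle$ is proportional to
$e^{\lambda\chi_p(y)}e^{-V(p)}$, and $|\chi_p|\le C$. So
\eqref{eq:energy} gives $\langle V\rangle\le C$. By
\eqref{eq:concentration},
\[
 \Var\le\bigl\langle|P_p(y)-P_q(y)|^2\bigr\rangle\le C/r.\qedhere
\]
\end{proof}

\subsection{Lower bound}
\begin{proposition}\label{prop:lower}
For all $x\in\R^n$ and $t>0$,
\[
 u^1(x,t)\ge u(x,t)-\frac n\lambda\log(1+t)-C.
\]
\end{proposition}
\begin{proof}
\textbf{The barrier.}
Take $(a,\tau)=(x,t)$, let $C_0$ be the constant in \eqref{eq:size}, and
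set
\[
 W(y,s)=u(x,t)+w_-(y,s)-\frac n\lambda\log(1+t)-C_0\qquad(0\le s\le t).
\]
Then $\cP W\le0$ by Lemma~\ref{lem:error}.

\smallskip\noindent\textbf{Boundary values.}
The first inequality in \eqref{eq:size} gives
\[
 W(y,s)\le u(x,t)-\ell_K(x-y,t-s).
\]
By Lemma~\ref{lem:HL} with $\rho=K$, this implies $W(y,0)\le g(y)$.
By \eqref{eq:cone}, it also implies $W\to-\infty$ as $|y|\to\infty$,
uniformly in $s$.

\smallskip\noindent\textbf{Comparison.}
Lemma~\ref{lem:comparison} yields $u^1(x,t)\ge W(x,t)$. The second
inequality in \eqref{eq:size}, with $\xi=0$ and $r=0$, gives
$w_-(x,t)\ge-C_0$.
\end{proof}

\subsection{Upper bound}
\begin{proposition}\label{prop:upper}
For all $x\in\R^n$ and $t>0$,
\[
 u^1(x,t)\le u(x,t)+C\bigl[1+\log(1+t)\bigr].
\]
\end{proposition}
\begin{proof}
\textbf{The barrier.}
Let $z\in\R^n$ be arbitrary and take $(a,\tau)=(z,0)$. Let $C_1$ be larger
than $n/\lambda$ and the constants in Lemmas~\ref{lem:size}
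and~\ref{lem:error}, and set
\[
 W(y,s)=g(z)+w_+(y,s)+C_1\bigl[1+\log(1+s)\bigr]\qquad(0\le s\le t).
\]
Then $\cP W=\cP w_++C_1/(1+s)\ge0$ by Lemma~\ref{lem:error}.

\smallskip\noindent\textbf{Boundary values.}
The first inequality in \eqref{eq:size} gives
\[
 W(y,s)\ge g(z)+\ell_K(y-z,s).
\]
By \eqref{eq:cone}, $W(y,0)\ge g(z)+K|y-z|\ge g(y)$, and $W\to+\infty$ as
$|y|\to\infty$, uniformly in $s$.

\smallskip\noindent\textbf{Comparison.}
Lemma~\ref{lem:comparison} and the second inequality in \eqref{eq:size}
yield
\[
 u^1(x,t)\le W(x,t)\le g(z)+\ell_{K+1}(x-z,t)+C\bigl[1+\log(1+t)\bigr].
\]
Take the infimum over $z$, and use Lemma~\ref{lem:HL} with $\rho=K+1$.
\end{proof}

\subsection{Conclusion}\label{subsec:conclusion}
\begin{proof}[Proof of Theorem~\ref{thm:global}]
There is nothing to prove at $t=0$. For $\varepsilon>0$, the functions
\[
 \varepsilon^{-1}u^\varepsilon(\varepsilon y,\varepsilon s),\qquad
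 \varepsilon^{-1}u(\varepsilon y,\varepsilon s)
\]
solve \eqref{eq:micro} with $\varepsilon=1$ and \eqref{eq:macro},
respectively. Their common initial datum
$\varepsilon^{-1}g(\varepsilon y)$ satisfies \GYP\ with the same $K$.
The constants in Propositions~\ref{prop:lower} and~\ref{prop:upper}
depend only on $H,n,K$. Applying these propositions at
$(x/\varepsilon,t/\varepsilon)$ and multiplying by $\varepsilon$ gives
\eqref{eq:global}.
\end{proof}

\end{document}
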